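# The critical velocity of a quantum fluid at a sharp edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional quantum fluid flowing around a thin plate, when the healing length $\varepsilon$ tends to zero and the circulation is of the order of $N$ quanta. We determine the exact threshold for steady flow in the quantum hydrodynamic system. Let $\kappa$ be the coefficient of the edge singularity of the classical potential flow. Steady weak solutions converging in energy to this flow exist if $\lim\varepsilon N^2<8\sqrt2/(3\pi\kappa^2)$, and do not exist if the limit is larger. This is Griffith's fracture criterion, with the energy of a black soliton as the toughness.

Above the threshold, every admissible solution starting from the potential flow sheds vorticity of at least $cNt^{1/3}$ quanta by time $t$. This applies in particular to solutions of the Gross–Pitaevskii equation. Below the threshold, Gross–Pitaevskii solutions stay close to the potential flow for as long as they have no zeros.

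**AMS:** 35Q55, 35Q35, 76Y05, 49J45

## 1 Introduction

Consider a superfluid which fills a bounded smooth domain $D\subset\mathbb R^2$ and flows around a thin plate $\Gamma$, a closed segment contained in $D$. In $\Omega=D\setminus\Gamma$ its wave function obeys the Gross–Pitaevskii equation

$$
2iN\partial_tu+\Delta u+\varepsilon^{-2}(1-|u|^2)u=0,\qquad u|_{\partial\Omega}=0. \tag{1.1}
$$

Here $\varepsilon$ is the healing length, and the large integer $N$ measures the phase gradient. Time is scaled so that the velocity is of order one. The density $\rho=|u|^2$ and the current $J=N^{-1}\operatorname{Im}(\bar u\nabla u)$ solve the quantum hydrodynamic system

$$
\begin{cases}
\partial_t\rho+\operatorname{div}J=0,\\[1mm]
\partial_tJ+\operatorname{div}\dfrac{J\otimes J}{\rho}+\dfrac{\nabla\rho^2}{4\varepsilon^2N^2}=\dfrac{\rho}{2N^2}\nabla\dfrac{\Delta\sqrt\rho}{\sqrt\rho}.
\end{cases}\tag{1.2}
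$$

A flow of unit speed has Mach number $\sqrt2\,\varepsilon N$.

A basic problem in superfluidity is to find the velocity at which frictionless flow past an obstacle breaks down. For a disc, Frisch–Pomeau–Rica [14] observed numerically that vortices appear when the flow becomes locally supersonic. For smooth boundaries, the semiclassical limit to the compressible Euler system was justified by Lin–Zhang [22], Chiron–Rousset [9] and Gui–Zhang [17]. The rigorous work closest to our question is that of Lin–Wei [21]. They constructed vortex-free steady states on subsonic flows past a smooth obstacle, and steady states with one vortex near it.

At a sharp edge the potential flow is unbounded, so the sonic criterion gives no answer. Kokubo–Takeuchi–Kasamatsu [20] found numerically that the critical Mach number for a plate of length $L$ is proportional to $(\varepsilon/L)^{1/2}$. Frisch–Josserand–Rica [13] studied plates and corners. Both works apply the sonic criterion at a distance from the edge which is fitted to the simulations. We know of no earlier derivation of the constant. The aim of this paper is to determine it.

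We first describe the potential flow. Put $\nabla^\perp=(\partial_2,-\partial_1)$. Fix a field $U\in L^2(\Omega)$ which is divergence free, curl free and tangent to $\partial\Omega$, with circulations in $2\pi\mathbb Z$. Then

$$U=\nabla\Theta=\nabla^\perp\psi,$$

where $e^{i\Theta}$ is single valued and $\psi$ is harmonic, locally constant on $\partial\Omega$ and zero on $\Gamma$.

Near an endpoint $P$ of $\Gamma$, use Cartesian coordinates $z=x_1+ix_2$ centered at $P$, with $\Gamma$ on the negative real axis. Odd reflection in the variable $\sqrt z$ gives

$$
\psi=-\kappa_P\operatorname{Re}\sqrt z+\psi_P,\quad \nabla\psi_P\in L^\infty,\qquad |\nabla^k\psi|\le Cr^{1/2-k}\quad(k=0,1,2), \tag{1.3}
$$

where $r$ is the distance to the endpoints. Thus $U=U_P+O(1)$ near $P$, with $U_P=\kappa_P\nabla\operatorname{Im}\sqrt z$. We assume that

$$\kappa=\max_P|\kappa_P|>0.$$

By Hopf's lemma this holds whenever $D$ is simply connected and $U\ne0$.

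### 1.1 Reformulation in hydrodynamic variables

To allow for vacuum we follow Antonelli–Marcati [3] and write $\rho=f^2$, $J=fa$. Set

$$
b=\frac{\nabla f}{N},\qquad p=\frac{1-f^2}{\sqrt2\,\varepsilon N},\qquad S=a\otimes a+b\otimes b,\qquad E=\int_\Omega|a|^2+|b|^2+p^2 .
$$

Then (1.2) becomes

$$
\partial_tf^2+\operatorname{div}J=0,\qquad \partial_tJ+\operatorname{div}S+\frac1{4N^2}\nabla\big(\varepsilon^{-2}f^4-\Delta f^2\big)=0. \tag{1.4}
$$

A function $u\in H^1_0(\Omega;\mathbb C)$ defines $f=|u|$ and $a=N^{-1}\operatorname{Im}(\bar u\nabla u)/|u|$, with $a=0$ where $u=0$. In this case $S=N^{-2}\operatorname{Re}(\nabla u\otimes\nabla\bar u)$.

A *tangential field* is a divergence free field $X$, tangent to $\partial\Omega$, of one of two types.

- **(I)** $X$ is smooth up to $\partial D$ and up to each side of $\Gamma$, and vanishes near both endpoints.
- **(II)** $X\in C_c^\infty(D)$, and at each endpoint $X$ either vanishes or points away from $\Gamma$.

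**Definition 1.1.** An *admissible solution* is a pair $0\le f\in L^\infty_tH^1_0$, $a\in L^\infty_tL^2$, defined for all $t\ge0$, with the following properties. It solves (1.4) in distributions, with $J\cdot n=0$ in the weak sense. It satisfies $E(t)\le E(0)$. Finally,

$$
\int_\Omega X\cdot\big(J(t)-J(0)\big)\ \ge\ \int_0^t\!\!\int_\Omega S:\nabla X \tag{1.5}
$$

for every $t$ and every tangential field $X$.

Condition (1.5) says that the walls are frictionless, and that an edge can push the fluid but cannot pull it. For (1.1) it is not an extra assumption. Each datum in

$$\mathcal D=\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$$

generates a unique global solution (Lemma 6.1), and this solution is admissible (Proposition 3.2). By a solution of (1.1) we always mean one of these.

Throughout, $\varepsilon\to0$ and $N=N_\varepsilon$ satisfies

$$
\varepsilon N\to0,\qquad \varepsilon N^2\to K^2\in(0,\infty],\qquad \sigma_\varepsilon:=\frac{2\sqrt2}{3\varepsilon N^2}\to\sigma:=\frac{2\sqrt2}{3K^2}. \tag{1.6}
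$$

The number $\sigma$ is the energy per unit length of the density layer at a wall. A black soliton has energy $2\sigma$ per unit length.

A family of states $(f,a)$ is *well prepared* if

$$
a\to U\ \text{ in }L^2(\Omega),\qquad \int_\Omega|b|^2+p^2\to\sigma|\partial\Omega|, \tag{1.7}
$$

where $|\partial\Omega|$ counts both sides of $\Gamma$. An example is

$$
u=\tanh\Big(\frac{d}{\sqrt2\,\varepsilon}\Big)e^{iN\Theta},\qquad d=\operatorname{dist}(\cdot,\partial\Omega). \tag{1.8}
$$

One can approximate its modulus in $H^1$ by smooth positive functions vanishing to infinite order on $\partial\Omega$. This gives well prepared data in $\mathcal D$ without zeros in $\Omega$.

We also use the class of wave functions whose phase has an $N$-th root:

$$
\mathcal V_N=\{\,|v|^{1-N}v^N:\ v\in H^1_0(\Omega;\mathbb C)\}.
$$

For these functions $f=|v|$, $J=\operatorname{Im}(\bar v\nabla v)$ and $|\nabla v|^2=|\nabla f|^2+|a|^2$. If $u\in H_0^1$ is continuous, has no zeros in $\Omega$ and has the winding numbers of $e^{iN\Theta}$, then $u\in\mathcal V_N$. Indeed $u=fe^{i(N\Theta+\theta)}$ with $\theta$ single valued, and we take $v=fe^{i(\Theta+\theta/N)}$.

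**Notations.** The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $n$ is the inner unit normal. The integral $\oint$ is taken over $\partial D$ and both sides of $\Gamma$. Functions in $W^{1,\infty}(\Omega)$ may jump across $\Gamma$. Constants $c,C$ depend only on $\Omega,U,K$, unless indicated otherwise. We fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

### 1.2 Main results

Define

$$
G=\frac{\pi\kappa^2}{2},\qquad K_*^2=\frac{8\sqrt2}{3\pi\kappa^2}.
$$

Then $K>K_*$ if and only if $G>2\sigma$.

**Theorem 1.2 (Supercritical Flow).** *Let $K_*<K\le\infty$, and let $P$ be an endpoint with $|\kappa_P|=\kappa$. There are $T,c,C>0$ with the following property. For any admissible solutions with well prepared data, any $t\in(0,T]$ and all sufficiently small $\varepsilon$,*

$$
ct^{2/3}\le\|a(t)-U\|^2\le Ct^{2/3},\qquad \int_\Omega U\cdot a(t)\le\|U\|^2-ct^{2/3}. \tag{1.9}
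$$

*Moreover there is $\varphi_t\in C_c^1(\Omega)$, independent of $\varepsilon$, with $|\varphi_t|\le1$ and support in $\{|x-P|\le Ct^{2/3},\ d\ge ct^{2/3}\}$, such that*

$$
\langle\operatorname{curl}J(t),\varphi_t\rangle\ge ct^{1/3}. \tag{1.10}
$$

*In particular, these conclusions hold for solutions of (1.1) with well prepared data.*

One quantum of circulation contributes $2\pi/N$ to $\operatorname{curl}J$. So (1.10) places at least $cNt^{1/3}$ quanta in the fluid, at a distance from the walls which is independent of $\varepsilon$. The exponents are those of Kaden's self-similar starting vortex [18].

**Theorem 1.3 (Subcritical Flow).** *Let $0<K<K_*$.*

*(i) For all small $\varepsilon$ there is a local minimizer $u_\varepsilon$ of $E$ in $\mathcal V_N$ which defines a time-independent admissible solution. The family $u_\varepsilon$ satisfies (1.7).*

*(ii) Let $u$ solve (1.1) with well prepared data, and suppose that $u(t)\in\mathcal V_N$ for $0\le t<T_\varepsilon\le\infty$. Then*

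$$\sup_{0\le t<T_\varepsilon}\|a(t)-U\|\to0.$$

*The hypothesis holds if $u(0)$ has the winding numbers of $e^{iN\Theta}$ and $u$ has no zeros in $\Omega\times[0,T_\varepsilon)$.*

**Corollary 1.4 (Critical Velocity).** *Steady admissible solutions of (1.4) satisfying (1.7) exist if $0<K<K_*$ and do not exist if $K>K_*$.*

**Remark 1.5.** Let $\Gamma=[-1,1]$, let $D$ be an ellipse with foci $\pm1$, and let $\Theta=\arg(z+\sqrt{z^2-1})$. Then $\kappa^2=2$. The critical number of quanta around the plate is asymptotic to $\big(4\sqrt2/(3\pi\varepsilon)\big)^{1/2}$.

**Remark 1.6.** For a plate of length $L$ normal to a unit stream in the whole plane, $\kappa^2=L$. Our theorems concern bounded domains. If the formula is nevertheless applied to this case, it gives the critical Mach number

$$\Big(\frac{16\sqrt2}{3\pi}\,\frac{\varepsilon}{L}\Big)^{1/2}\approx1.55\,(\varepsilon/L)^{1/2}.$$

The fit to plates of finite length in [20] is $1.46\,(\varepsilon/L)^{1/2}$.

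**Remark 1.7.** The threshold is exact for the hydrodynamic system. For (1.1) we prove that the current must decay above $K_*$, and that below $K_*$ it cannot decay without creating zeros.

The states of Theorem 1.3(i) solve the stationary equation (1.1) on every open set where $|u_\varepsilon|$ lies between two positive constants. We do not exclude interior vacuum, so we do not prove that (1.1) itself has steady states for every $K<K_*$. Likewise, (1.10) concerns the vorticity $\operatorname{curl}J$ and does not count zeros of $u$. The case $K=K_*$ is not treated.

### 1.3 Sketch of the proof

*Step 1: Tangential momentum.* We test the momentum equation only with tangential fields, which removes the singular pressure. The force exerted by the edge is unknown, but a one-sided inner variation gives its sign.

*Step 2: The density layer.* The stress in the wall layer acts as a line tension. We identify it with a calibration of Modica–Mortola type, in the relative entropy form of Fischer–Laux–Simon [12].

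*Step 3: Shedding.* A modulated energy estimate in the sense of Brenier [6], with $U$ cut off at distance $t^{2/3}$ from the edges, gives $\|a-U\|^2\le Ct^{2/3}$. This is enough to evaluate (1.5) on a field which translates the edge.

The potential flow contributes the classical edge suction $G/2$, the analogue of Rice's integral [23]. The wall layer contributes $-\sigma$. If the sum is positive, the first moment of the vorticity grows at least linearly in time.

*Step 4: Stability.* On $\mathcal V_N$ the energy is an Ambrosio–Tortorelli functional [2] for circle-valued maps; see [4, 15] for related functionals. Its limit charges $2\sigma$ per unit length of phase jump.

By the theorem of Bonnet–David [5], a small jump set of any shape releases at most $G+o(1)$ per unit length. So Griffith's inequality $G<2\sigma$ [16] makes the potential flow a strict local minimizer. The corresponding fact for weaker singularities is due to Chambolle–Giacomini–Ponsiglione [8]. Steady states then follow by the argument of Kohn–Sternberg [19].

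Section 2 collects the tools. Section 3 proves (1.5) for the Gross–Pitaevskii equation. Section 4 contains the main estimates, and Section 5 deduces the theorems. The Appendix treats the Cauchy problem in the slit domain.

## 2 Preliminaries

### 2.1 Functions with jumps

For $\theta\in SBV$ we write $\nabla\theta$ for the approximate gradient and $\Sigma_\theta$ for the jump set. If $\theta\in SBV(\Omega)$, then $\Sigma_\theta\subset\Omega$, so jumps across $\Gamma$ are not counted.

We use the coarea formula and one-dimensional slicing as in [1]. We also use Ambrosio's theorem [1, Theorems 4.7 and 4.8]. It states that a sequence in $SBV$ with $\|\theta_j\|_\infty$, $\|\nabla\theta_j\|_{L^2}$ and $\mathcal H^1(\Sigma_{\theta_j})$ bounded has a subsequence converging in $L^1$ to an $SBV$ function, with gradients converging weakly in $L^2$.

The Sobolev–Poincaré inequality in $BV$ gives

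$$
\|\theta-\bar\theta_Q\|_{L^2(Q)}\le C_Q\Big(\int_Q|\nabla\theta|+\|\theta\|_\infty\,\mathcal H^1(\Sigma_\theta\cap Q)\Big), \tag{2.1}
$$

where $\bar\theta_Q$ is the mean. Here $Q$ is any connected finite union of bounded Lipschitz domains, such as $\Omega$ or a slit annulus. The constant is invariant under dilations.

Let $L_0=(-\infty,0]\times\{0\}$ and $\phi_0=\sqrt{2/\pi}\,\operatorname{Im}\sqrt z$.

**Theorem 2.1 (Bonnet–David [5]; see also [11]).** *If $\phi\in SBV_{loc}(\mathbb R^2)$ is locally bounded and equals $\phi_0$ outside a compact subset of a disc $B$, then*

$$
\int_B|\nabla\phi_0|^2+\mathcal H^1(L_0\cap B)\le\int_B|\nabla\phi|^2+\mathcal H^1(\Sigma_\phi\cap B).
$$

In [5] the competitors have closed discontinuity sets. The $SBV$ form follows by the density theorem of [10], on gluing the approximations to $\phi_0$ in a thin annulus.

**Corollary 2.2.** *If $\theta\in SBV(\mathbb R^2\setminus L_0)$ is bounded, has bounded support and $\nabla\theta\in L^2$, then*

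$$
\Big|\int U_P\cdot\nabla\theta\Big|\le\big(G\,\mathcal H^1(\Sigma_\theta\setminus L_0)\big)^{1/2}\|\nabla\theta\|_{L^2}. \tag{2.2}
$$

**Proof.** Apply Theorem 2.1 to $\phi_0+s\theta$. For all real $s$,

$$0\le2s\int\nabla\phi_0\cdot\nabla\theta+s^2\|\nabla\theta\|_{L^2}^2+\mathcal H^1(\Sigma_\theta\setminus L_0).$$

Optimize in $s$, and use $U_P=\kappa_P\sqrt{\pi/2}\,\nabla\phi_0$. $\square$

### 2.2 Identities involving the potential flow

For a tangential field $X$, put

$$
F(X)=\int_\Omega U\otimes U:\nabla X+\frac\sigma2\oint n\otimes n:\nabla X .
$$

**Lemma 2.3.** *If $X$ is of type (I), then $F(X)=0$. If $X=\nabla^\perp\big(x_2\zeta(|x|/\ell)\big)$ in the coordinates at an endpoint $P$, with $\ell$ small, then $X$ is of type (II) and*

$$F(X)=\frac{\pi\kappa_P^2}{4}-\sigma.$$

**Proof.** The tensor $\mathcal T=U\otimes U-\frac12|U|^2I$ is divergence free, and $X\cdot\mathcal Tn=0$ on $\partial\Omega$. Since $\operatorname{div}X=0$, we have $U\otimes U:\nabla X=\operatorname{div}(\mathcal TX)$. On $\partial\Omega$, with $\tau$ the unit tangent,

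$$n\otimes n:\nabla X=-\tau\cdot\partial_\tau X=-\partial_\tau(X\cdot\tau).$$

Both integrals therefore vanish for type (I).

The second field equals $e_1$ near $P$, and its stream function vanishes on $\Gamma$. Each side of $\Gamma$ contributes $-1$ to $\oint n\otimes n:\nabla X$. In polar coordinates,

$$
U_P\cdot e_r=-U_P\cdot e_1=\frac{\kappa_P}{2\sqrt r}\sin\frac\vartheta2,\qquad|U_P|^2=\frac{\kappa_P^2}{4r}.
$$

Removing a small disc about $P$ and using (1.3), we find

$$
\int_\Omega U\otimes U:\nabla X=-\lim_{r\to0}\int_{-\pi}^{\pi}e_1\cdot\mathcal Te_r\,r\,d\vartheta=\frac{\kappa_P^2}4\int_{-\pi}^\pi\Big(\sin^2\frac\vartheta2+\frac{\cos\vartheta}2\Big)d\vartheta=\frac{\pi\kappa_P^2}4 .\qquad\square
$$

## 3 Equations for the tangential momentum

Let $X$ be a tangential field, and let $\Psi_s$, $s\ge0$, be the flow of $-X$. It preserves area.

For type (I), $\Psi_s$ is a diffeomorphism of $\Omega$. For type (II), it is a diffeomorphism of $D$ with $\Psi_s(\Gamma)\subset\Gamma$. Extend $u\in H^1_0(\Omega)$ by zero on $\Gamma$. In both cases $u_s=u\circ\Psi_s$ belongs to $H^1_0(\Omega)$ for $s\ge0$, and a change of variables gives

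$$
\frac d{ds}\Big|_{s=0^+}\|\nabla u_s\|^2=-2N^2\int_\Omega S:\nabla X. \tag{3.1}
$$

**Lemma 3.1.** *For $u\in\mathcal D$ and every tangential field $X$,*

$$
-\operatorname{Re}\int_\Omega\Delta\bar u\ X\cdot\nabla u\ \ge\ N^2\int_\Omega S:\nabla X .
$$

**Proof.** Since $u_s-u\in H^1_0$, convexity gives

$$\|\nabla u_s\|^2-\|\nabla u\|^2\ge-2\operatorname{Re}\int\Delta\bar u\,(u_s-u).$$

Divide by $s$ and let $s\downarrow0$. Use (3.1) and the convergence $(u_s-u)/s\to-X\cdot\nabla u$ in $L^2$. $\square$

**Proposition 3.2.** *Every solution of (1.1) is admissible.*

**Proof.** Lemma 6.1 gives energy conservation, and enough regularity for the usual computation leading to (1.4). The continuity equation holds against all test functions in $W^{1,\infty}(\Omega)$, because these multiply $H^1_0$ into itself.

The form $\operatorname{Im}\int\bar u\,X\cdot\nabla v$ is symmetric on $H^1_0$. Hence, for almost every $t$,

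$$
\frac d{dt}\int X\cdot J=\frac2N\operatorname{Im}\int\partial_t\bar u\ X\cdot\nabla u=-\frac1{N^2}\operatorname{Re}\int\big(\Delta\bar u+\varepsilon^{-2}(1-\rho)\bar u\big)X\cdot\nabla u .
$$

The nonlinear term is a multiple of $\int X\cdot\nabla(\rho-\rho^2/2)=0$. Lemma 3.1 now gives (1.5). $\square$

## 4 A priori estimates

All states in this section have uniformly bounded energy. Since $|f-1|\le|f^2-1|$, (1.6) implies

$$
\|f-1\|\le C\varepsilon N\to0,\qquad\|J-a\|_{L^1}\to0. \tag{4.1}
$$

The terms $o(1)$ below may depend on the test functions. They are uniform over states of bounded energy.

### 4.1 The boundary layer of the density

Define

$$
\nu=\zeta(d/\sqrt\varepsilon)\big(1-\zeta(r/\sqrt\varepsilon)\big)\nabla d .
$$

Then $|\nu|\le1$ and $|\nabla\nu|\le C\varepsilon^{-1/2}$ in $\Omega$. Also $\nu=n$ on $\partial\Omega\cap\{r\ge2\sqrt\varepsilon\}$. The deviation of $f$ from the optimal layer is measured by

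$$
q=|b|^2+p^2-2p\,b\cdot\nu=|b-p\nu|^2+p^2(1-|\nu|^2)\ge0 .
$$

**Lemma 4.1.** *For $g\in W^{1,\infty}(\Omega)$ and every tangential field $X$,*

$$
\int g\,(|b|^2+p^2)=\int gq+\sigma\oint g+o(1), \tag{4.2}
$$

$$
\int p\,\nu\otimes b:\nabla X=\frac\sigma2\oint n\otimes n:\nabla X+o(1). \tag{4.3}
$$

**Proof.** Let

$$\Phi(f)=-\tfrac12\sigma_\varepsilon(1-f)^2(2+f).$$

Then $\nabla\Phi(f)=2pb$ and $\Phi(0)=-\sigma_\varepsilon$. Since $f\ge0$, we also have $|\Phi(f)|\le2\varepsilon p^2$.

The function $\Phi(f)-\Phi(0)$ lies in $W_0^{1,1}(\Omega)$. So for a vector field $Y\in W^{1,\infty}(\Omega)$,

$$
\int2p\,b\cdot Y=\sigma_\varepsilon\oint Y\cdot n-\int\Phi(f)\operatorname{div}Y=\sigma_\varepsilon\oint Y\cdot n+O\big(\varepsilon\|\nabla Y\|_\infty\big).
$$

Take $Y=g\nu$ for (4.2), and $Y_j=\sum_i\nu_i\partial_jX_i$ for (4.3). In both cases $\varepsilon\|\nabla Y\|_\infty=O(\sqrt\varepsilon)$. $\square$

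### 4.2 Modulated energy estimates

Consider admissible solutions with well prepared data, for $0\le t\le1$. Put

$$
w=a-U,\qquad W(t)=\|w(t)\|^2+\int_\Omega q(t).
$$

By (4.2) with $g=1$, the inequality $E(t)\le E(0)$ reads $\|a\|^2+\int q\le\|U\|^2+o(1)$. Therefore

$$
W(t)\le-2\int U\cdot w(t)+o(1). \tag{4.4}
$$

**Lemma 4.2.** *Let $X$ be a tangential field, and let $g\in W^{1,\infty}(\Omega)$ satisfy $g\ge|\nabla X|^2$. Put*

$$\alpha=\Big(\int g|U|^2\Big)^{1/2}+\Big(\sigma\oint g\Big)^{1/2},\qquad\beta=\|g\|_\infty^{1/2}.$$

*Then*

$$
\int X\cdot w(t)\ \ge\ tF(X)-2\int_0^t\big(\alpha W^{1/2}+\beta W\big)ds-o(1). \tag{4.5}
$$

**Proof.** By (4.1) and (1.7), the left side of (1.5) equals $\int X\cdot w(t)+o(1)$. On the right side we write

$$
S=U\otimes U+p\,\nu\otimes b+\big[U\otimes w+w\otimes U+w\otimes w+(b-p\nu)\otimes b\big].
$$

By (4.3), the first two terms contribute $F(X)+o(1)$ to $\int S:\nabla X$. The contribution of the bracket is bounded by

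$$
2\Big(\int g|U|^2\Big)^{1/2}W^{1/2}+\beta W+W^{1/2}\Big(\int g|b|^2\Big)^{1/2}.
$$

Finally, (4.2) gives $\int g|b|^2\le\beta^2W+\sigma\oint g+o(1)$. $\square$

**Proposition 4.3.** *There are $T_0,C_0>0$ such that, for each $t\in(0,T_0]$,*

$$
\sup_{s\le t}W(s)\le C_0t^{2/3}+o(1). \tag{4.6}
$$

**Proof.** For small $\ell$, let

$$X=\nabla^\perp\big((1-\zeta(r/\ell))\psi\big).$$

This field is of type (I), because $\psi=0$ on $\Gamma$. So $F(X)=0$. By (1.3), $\|U-X\|^2\le C\ell$, and we may take $g=C(\ell+r)^{-3}$. This gives $\alpha\le C\ell^{-1}$ and $\beta\le C\ell^{-3/2}$.

Split $U=(U-X)+X$ in (4.4) and apply (4.5):

$$
W(s)\le C\ell^{1/2}W(s)^{1/2}+C\ell^{-3/2}\int_0^s\big(\ell^{1/2}W^{1/2}+W\big)+o(1).
$$

Young's and Gronwall's inequalities give $W(s)\le C\ell\exp(C\ell^{-3/2}s)+o(1)$. Choose $\ell=t^{2/3}$. $\square$

### 4.3 The energy released by a small jump set

In this subsection $\theta\in SBV(\Omega)$ is real valued, and

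$$e=\|\nabla\theta\|^2<\infty,\qquad\lambda=\mathcal H^1(\Sigma_\theta).$$

We first treat bounded velocity fields.

**Lemma 4.4.** *Let $h\in W^{1,\infty}(\Omega)$ be locally constant on $\partial\Omega$, and let $|\theta|\le M$. If $\lambda$ is small, depending only on $\Omega$, then*

$$
\Big|\int\nabla^\perp h\cdot\nabla\theta\Big|\le C_M\|\nabla h\|_\infty\,\lambda^{1/4}(\lambda+e).
$$

**Proof.** The integral vanishes for $\theta\in H^1(\Omega)$, so we assume $\lambda>0$.

For small $\ell$, cover $\Omega$ by patches $Q_j$ of bounded overlap, with a Lipschitz partition of unity $\chi_j$ satisfying $|\nabla\chi_j|\le C/\ell$. We choose them with two properties.

- Each $Q_j$, with its inner metric, is uniformly bi-Lipschitz equivalent to the square $(0,\ell)^2$.
- In these coordinates $\chi_j$ vanishes near the sides of the square, except possibly the bottom side. In that case the bottom side lies in $\partial\Omega$.

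The two sides of $\Gamma$ are covered separately. Near an endpoint we use the chart $(r,\vartheta)\mapsto(r,\vartheta/2)$.

Let $c_j$ be the mean of $\theta$ on $Q_j$, and put $\theta_j=\chi_j(\theta-c_j)$. The function $\theta-\sum\theta_j=\sum c_j\chi_j$ lies in $H^1$ and contributes nothing. Let $e_j,\lambda_j$ be the parts of $e,\lambda$ in $Q_j$. By (2.1),

$$
\|\nabla\theta_j\|\le Ce_j^{1/2}+C_M\lambda_j/\ell .
$$

The integral $\int\nabla^\perp h\cdot\nabla\theta_j$ is that of a Jacobian, so up to sign it can be computed in the coordinates $(y_1,y_2)$ of the square. Normalize $h$ so that $|\nabla h|\le1$ there, and write

$$h=(h+2y_2)-2y_2.$$

Each of the two functions on the right forms, with $y_1$, a bi-Lipschitz coordinate system. On a boundary patch each is constant along the bottom side. In such coordinates the corresponding integral is $\int\partial_1\theta_j$, where $\theta_j$ has compact support on every horizontal line.

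Almost every horizontal line which misses the jump set contributes zero. The lines which meet it cover an area at most $C\ell\lambda_j$ of the patch. Thus

$$
\Big|\int\nabla^\perp h\cdot\nabla\theta_j\Big|\le C\|\nabla h\|_\infty(\ell\lambda_j)^{1/2}\|\nabla\theta_j\| .
$$

Summation gives the bound $C_M\|\nabla h\|_\infty\big((\ell\lambda e)^{1/2}+\ell^{-1/2}\lambda^{3/2}\big)$. Choose $\ell=\lambda^{1/2}$. $\square$

**Proposition 4.5.** *For each $\eta>0$ there is $\lambda_\eta>0$ such that, if $|\theta|\le2\pi$ and $\lambda\le\lambda_\eta$, then*

$$
\Big|\int U\cdot\nabla\theta\Big|\le(G\lambda e)^{1/2}+\eta(\lambda+e). \tag{4.7}
$$

**Proof.** Fix a small radius $\ell_0$ and a large integer $k$. For one of the radii $\ell=2^{-i}\ell_0$, $1\le i\le k$,

$$\int_{\{\ell<r<2\ell\}}|\nabla\theta|^2\le e/k.$$

For each endpoint $P$, let $c_P$ be the mean of $\theta$ on the slit annulus $\{\ell<|x-P|<2\ell\}\cap\Omega$. Put

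$$\theta_P=\zeta(|x-P|/\ell)(\theta-c_P).$$

Let $e_P,\lambda_P$ be the parts of $e,\lambda$ in $B_{2\ell}(P)$. By (2.1),

$$
\|\nabla\theta_P\|\le e_P^{1/2}+C(e/k)^{1/2}+C_k\lambda .
$$

Corollary 2.2 and the Cauchy–Schwarz inequality give

$$
\sum_P\Big|\int U_P\cdot\nabla\theta_P\Big|\le\sum_P(G\lambda_P)^{1/2}\|\nabla\theta_P\|\le(G\lambda e)^{1/2}+Ck^{-1/2}(\lambda+e)+C_k\lambda^{3/2}.
$$

The rest of $\int U\cdot\nabla\theta$ is

$$
\sum_P\int\nabla^\perp\psi_P\cdot\nabla\theta_P+\int\nabla^\perp\psi\cdot\nabla\Big(\theta-\sum_P\theta_P\Big).
$$

In the first terms we may replace $\psi_P$ by $\zeta(|x-P|/2\ell)\psi_P$. In the last term we may replace $\psi$ by $(1-\zeta(2r/\ell))\psi$, since $\theta-\sum_P\theta_P$ is constant in each $B_\ell(P)\cap\Omega$.

These stream functions lie in $W^{1,\infty}(\Omega)$ and are locally constant on $\partial\Omega$. By Lemma 4.4 the remaining terms are at most $C_k\lambda^{1/4}(\lambda+e)$. Choose $k$ large, and then $\lambda_\eta$ small. $\square$

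### 4.4 Coercivity below the threshold

**Proposition 4.6.** *Let $0<K<K_*$. There are $\delta>0$ and $X_0\in C_c^\infty(\Omega;\mathbb R^2)$ with the following property. Put*

$$m(u)=\int X_0\cdot(U-J).$$

*Every family $u_\varepsilon\in\mathcal V_N$ with*

$$
m(u_\varepsilon)\le\delta,\qquad\limsup_{\varepsilon\to0}E(u_\varepsilon)\le\|U\|^2+\sigma|\partial\Omega| \tag{4.8}
$$

*is well prepared. In particular $m(u_\varepsilon)\to0$.*

**Proof.** The number $\delta$ is fixed at the end, and $X_0$ is any field with $\|X_0-U\|^2\le\delta$. Write $u_\varepsilon=|v|^{1-N}v^N$. It is enough to show that every subsequence has a well prepared subsequence.

*Step 1: Compactness.* This is the lower bound argument for the Ambrosio–Tortorelli functional. Fix a smooth open set $\Omega'\Subset\Omega$ and a small $\mu>0$.

We have $|\nabla\Phi(f)|\le|b|^2+p^2$. By the coarea formula there is $s_\varepsilon\in(\mu,1-\mu)$ such that $Z_\varepsilon=\{f\le s_\varepsilon\}$ satisfies

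$$
(1-C\mu)\,\sigma_\varepsilon\operatorname{Per}(Z_\varepsilon;\Omega')\le\int_{\Omega'}|b|^2+p^2 . \tag{4.9}
$$

By (4.1), $|Z_\varepsilon|\to0$. The functions $\tilde v=(v/|v|)\mathbf 1_{\Omega\setminus Z_\varepsilon}$ belong to $SBV(\Omega')$. They satisfy $|\nabla\tilde v|\le|a|/\mu$ and jump only on $\partial^*Z_\varepsilon$. Also $v-\tilde v\to0$ in $L^1$.

Ambrosio's theorem and a diagonal argument give a subsequence with $v\to v_0$ in $L^1(\Omega)$, where $v_0\in SBV_{loc}(\Omega)$ and $|v_0|=1$. Outside $Z_\varepsilon$ we have $a=f\operatorname{Im}(\bar{\tilde v}\nabla\tilde v)$. Hence

$$a\rightharpoonup A:=\operatorname{Im}(\bar v_0\nabla v_0)\quad\text{in }L^2(\Omega).$$

Next,

$$2\mathcal H^1(\Sigma_{v_0}\cap\Omega')\le\liminf\operatorname{Per}(Z_\varepsilon;\Omega').$$

To see this, fix a direction. On almost every line in that direction, pass to a subsequence along which $\tilde v$ converges, its derivative is bounded in $L^2$, and the length of $Z_\varepsilon$ tends to zero. Any interval around a jump of $v_0$ then eventually contains part of $Z_\varepsilon$, with parts of the complement on both sides. So it contains two boundary points of $Z_\varepsilon$. Integration over the lines and localization in the direction give the inequality.

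Now apply (4.2) with $0\le g\le1$, $g=1$ on $\partial\Omega$ and $g=0$ on $\Omega'$. This gives

$$\liminf\int_{\Omega\setminus\Omega'}|b|^2+p^2\ge\sigma|\partial\Omega|.$$

Combine this with (4.9), and let $\mu\to0$ and $\Omega'\uparrow\Omega$. With $\lambda=\mathcal H^1(\Sigma_{v_0})$, we obtain

$$
\liminf\int_\Omega|b|^2+p^2\ge\sigma|\partial\Omega|+2\sigma\lambda . \tag{4.10}
$$

In particular $v_0\in SBV(\Omega)$.

Put $e=\|A-U\|^2$. By (4.8) and (4.10), $\|A\|^2+2\sigma\lambda\le\|U\|^2$. Equivalently,

$$
e+2\sigma\lambda\le2\int U\cdot(U-A). \tag{4.11}
$$

The constraint in (4.8) bounds the right side by $2\delta+2(\delta e)^{1/2}$. Hence $e+\lambda\le C\delta$.

*Step 2: Lifting.* The map $y=v_0e^{-i\Theta}\in SBV(\Omega;\mathbb S^1)$ has the same jump set as $v_0$. It satisfies $\operatorname{Im}(\bar y\nabla y)=A-U$ and $\|\nabla y\|^2=e$.

After multiplying $y$ by a unit constant, (2.1) gives $\|y-1\|\le C(e^{1/2}+\lambda)$. Thus

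$$|\{\operatorname{Re}y<\tfrac12\}|^{1/2}\le C(e^{1/2}+\lambda).$$

For small $\delta$, the function $(\frac12-\operatorname{Re}y)_+$ vanishes on more than half of $\Omega$. Apply (2.1) to it. For $H=\{\operatorname{Re}y<0\}$ this gives $|H|^{1/2}\le C(e+\lambda)$, and so

$$
\int_H|\nabla y|\le Ce^{1/2}(e+\lambda).
$$

By the coarea formula there is $s\in(-\frac12,\frac12)$ such that $\{\operatorname{Im}y>s\}$ has finite perimeter and

$$\mathcal H^1\big(H\cap\partial^*\{\operatorname{Im}y>s\}\setminus\Sigma_y\big)\le\int_H|\nabla y|.$$

Cut the unit circle at the point of its left half with height $s$, and let $\theta$ be the corresponding branch of $\arg y$. Then $\theta\in SBV(\Omega)$, $|\theta|\le2\pi$ and $\nabla\theta=A-U$. Its jump set has length

$$
\lambda'\le\lambda+C\delta^{1/2}(e+\lambda).
$$

*Step 3: Griffith's inequality.* Insert (4.7) into (4.11):

$$
e+2\sigma\lambda\le2(G\lambda'e)^{1/2}+2\eta(\lambda'+e)\le\Big[\Big(\frac G{2\sigma}\Big)^{1/2}+C(\eta+\delta^{1/2})\Big](e+2\sigma\lambda).
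$$

Since $G<2\sigma$, we can fix $\eta$ and then $\delta$ so that $\lambda'\le\lambda_\eta$ and the bracket is less than $1$. Then $e=\lambda=0$.

Thus $a\rightharpoonup U$. By (4.8) and (4.10), $\limsup\|a\|\le\|U\|$, so the convergence is strong. The same two inequalities give the second condition in (1.7). $\square$

## 5 Proof of the main results

**Proof of Theorem 1.2.** The upper bound in (1.9) is Proposition 4.3.

Put $\gamma=G/2-\sigma>0$. Let $\ell=\Lambda t^{2/3}$, with $\Lambda\ge1$ to be chosen. In the coordinates at $P$, take

$$h=x_2\zeta(|x|/\ell),\qquad X=\nabla^\perp h.$$

Lemma 2.3 gives $F(X)=\gamma$. In Lemma 4.2 we may take $g=C\ell^{-2}\zeta(|x|/2\ell)$, so that $\alpha\le C\ell^{-1/2}$ and $\beta\le C\ell^{-1}$. By (4.5) and (4.6),

$$
\int\nabla^\perp h\cdot w(t)\ge t\big(\gamma-C\Lambda^{-1/2}-C\Lambda^{-1}\big)-o(1).
$$

Fix $\Lambda$ so that the bracket is at least $3\gamma/4$. Then fix $T\le T_0$ so that $\ell$ is small for all $t\le T$.

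We now move the test function away from the plate. For small $\mu>0$, let

$$\tilde h=\big(1-\zeta(d/\mu\ell)\big)h\in C_c^1(\Omega).$$

On the support of $h$ we have $|x_2|\le d$. So $\nabla(h-\tilde h)$ is bounded independently of $\mu$, and is supported in a set of area at most $C\mu\ell^2$. By (4.6),

$$
\Big|\int\nabla^\perp(h-\tilde h)\cdot w(t)\Big|\le C\mu^{1/2}\ell\,t^{1/3}+o(1)=C\mu^{1/2}\Lambda t+o(1).
$$

Fix $\mu$ so that $C\mu^{1/2}\Lambda\le\gamma/4$. Then

$$
\int\nabla^\perp\tilde h\cdot w(t)\ge\frac{\gamma t}2-o(1). \tag{5.1}
$$

Since $\|\nabla\tilde h\|\le C\ell$, this gives $\|w(t)\|\ge ct^{1/3}$ for small $\varepsilon$. The last inequality in (1.9) then follows from (4.4).

Finally, $\int\nabla^\perp\tilde h\cdot U=0$ because $\operatorname{curl}U=0$. By (4.1) and (5.1),

$$\langle\operatorname{curl}J(t),\tilde h\rangle=\int\nabla^\perp\tilde h\cdot J(t)\ge\frac{\gamma t}2-o(1).$$

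Taking $\varphi_t=\tilde h/2\ell$ proves (1.10). The assertion about (1.1) follows from Proposition 3.2. $\square$

**Proof of Theorem 1.3.** Let $\delta$ and $m$ be as in Proposition 4.6.

*(i)* For fixed small $\varepsilon$, minimize $E$ over $\{u\in\mathcal V_N:m(u)\le\delta\}$. This set contains the function (1.8).

Along a minimizing sequence, both $u$ and its root $v$ are bounded in $H^1_0$. The relation $u=|v|^{1-N}v^N$ passes to the limit almost everywhere. The functional $m$ is weakly continuous, and

$$E(u)=N^{-2}\int|\nabla u|^2+\frac{(1-|u|^2)^2}{2\varepsilon^2}$$

is weakly lower semicontinuous. So a minimizer $u_\varepsilon$ exists.

Comparison with (1.8) gives (4.8). By Proposition 4.6, the family $u_\varepsilon$ is well prepared and $m(u_\varepsilon)\to0$. For small $\varepsilon$ the constraint is therefore inactive, and $u=u_\varepsilon$ is a local minimizer in $\mathcal V_N$.

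It remains to check Definition 1.1. The following four variations preserve $\mathcal V_N$.

1. The variation $e^{is\phi}u$, with real $\phi\in W^{1,\infty}(\Omega)$, gives $\int J\cdot\nabla\phi=0$. So $\operatorname{div}J=0$ and $J\cdot n=0$.

2. The variation $(1+s\phi)u$, with real $\phi\in C_c^\infty(\Omega)$, gives
$$|\nabla u|^2=\tfrac12\Delta\rho+\varepsilon^{-2}\rho(1-\rho).$$

3. Composition with the flow of a field in $C_c^\infty(\Omega;\mathbb R^2)$ gives, together with item 2,
$$2N^2\operatorname{div}S=\nabla\Big(|\nabla u|^2+\frac{(1-\rho)^2}{2\varepsilon^2}\Big)=\frac12\nabla\big(\Delta\rho-\varepsilon^{-2}\rho^2\big).$$
This is the steady momentum equation in (1.4).

4. For a tangential field $X$, the variation $u\circ\Psi_s$, $s\ge0$, leaves the potential energy unchanged. By (3.1), $\int S:\nabla X\le0$. This is (1.5) for a steady state.

Thus $u_\varepsilon$ defines a steady admissible solution.

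Items 1 and 2 also show that the stationary equation (1.1) holds when tested with $\phi u$, for every complex $\phi\in C_c^\infty(\Omega)$. On an open set where $|u|$ lies between two positive constants, density allows $\phi=\chi/u$ with $\chi$ a test function. This proves the assertion in Remark 1.7.

*(ii)* The function $t\mapsto m(u(t))$ is continuous, and $m(u(0))\to0$. By energy conservation, the second condition in (4.8) holds along any choice of times $t_\varepsilon<T_\varepsilon$.

Suppose that $m(u(t_\varepsilon))=\delta$ along a sequence $\varepsilon\to0$. Proposition 4.6 would give $m(u(t_\varepsilon))\to0$, a contradiction. Hence $m(u(t))<\delta$ on $[0,T_\varepsilon)$ for small $\varepsilon$. Applying Proposition 4.6 at arbitrary times $t_\varepsilon<T_\varepsilon$ proves the uniform convergence.

For the last assertion, Lemma 6.1 and the inclusion $\mathcal D\subset H^2_{loc}$ show that $u$ is continuous on $\Omega\times[0,\infty)$. While $u$ has no zeros, its winding numbers are constant, and so $u(t)\in\mathcal V_N$. $\square$

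**Proof of Corollary 1.4.** Existence is Theorem 1.3(i). If $K>K_*$, a steady admissible family satisfying (1.7) would contradict the lower bound in (1.9). $\square$

## 6 Appendix

In the slit domain, $\mathcal D$ is not contained in $H^2(\Omega)$. The argument of Brezis–Gallouet [7] still applies if one differentiates only in time.

**Lemma 6.1.** *Fix $\varepsilon$ and $N$. For $u_0\in\mathcal D$, problem (1.1) has a unique global solution with*

$$u\in L^\infty_{loc}([0,\infty);\mathcal D)\cap C([0,\infty);H^1_0),\qquad\partial_tu\in L^\infty_{loc}([0,\infty);L^2).$$

*It conserves $E$.*

**Proof.** The Dirichlet heat kernel is bounded by the free one, so $\|e^{s\Delta}\|_{L^2\to L^\infty}\le Cs^{-1/2}$. For $v\in\mathcal D$, write

$$v=e^{\Delta}v-\int_0^1\Delta e^{s\Delta}v\,ds.$$

The integral over $(0,\tau)$ is bounded in $L^\infty$ by $C\tau^{1/2}\|\Delta v\|$. Since $\int_0^\infty\|\Delta e^{s\Delta/2}v\|^2ds=\|\nabla v\|^2$, the integral over $(\tau,1)$ is bounded by $C|\log\tau|^{1/2}\|\nabla v\|$. The choice $\tau=(2+\|\Delta v\|)^{-2}$ yields

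$$
\|v\|_\infty^2\le C(1+\|\nabla v\|^2)\log(2+\|\Delta v\|). \tag{6.1}
$$

Below, constants may depend on $\varepsilon$, $N$ and $u_0$. The Galerkin approximations $u_k$ built on the Dirichlet eigenfunctions conserve energy. They are therefore global and bounded in $H^1_0$.

Let $Y=\|\partial_tu_k\|$. Then $Y(0)\le C$, and the equation gives $\|\Delta u_k\|\le C(1+Y)$. Differentiating the equation in time and using (6.1), we find

$$Y'\le C\|u_k\|_\infty^2Y\le CY\log(2+Y).$$

Thus $Y$ and $\|\Delta u_k\|$ are bounded on bounded time intervals, uniformly in $k$.

The embedding $\mathcal D\subset H^1_0$ is compact. So a subsequence converges in $C_{loc}([0,\infty);H^1_0)$ to a solution which conserves $E$. By (6.1), solutions in this class are bounded on bounded time intervals, and uniqueness follows from the $L^2$ estimate for their difference. $\square$
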